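\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[2]{[\![#1,#2]\!]}

\title{The Discrete (Classical) Heisenberg Spin Chain\\
for $N\times N$ Matrices:\\ All Local Flows and Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
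For the discrete Heisenberg chain with $N\times N$ spins obeying $S^N=I$,
Ragnisco and Zullo conjectured that the local flows span the kernel of
$\cN^N-1$, where $\cN$ is the recursion operator, and that this kernel has a
cyclic basis. We first determine the kernel of every polynomial in $\cN$, for
spins in any diagonalizable conjugacy class. The cyclic basis exists, and it
spans exactly the nearest-neighbour flows. Flows of longer range also exist, and
those of range at most $k$ form the kernel of $(\cN^N-1)^k$. We then classify all
local symmetries and conservation laws of the nondegenerate nearest-neighbour
chains, allowing any range and explicit dependence on site and time. Besides the
above flows, the only symmetries are the rotations and two boosts. Besides their
Hamiltonians, the only conserved quantities are the total spin and one boost
charge.
\end{abstract}

\section{Introduction}

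The classical Heisenberg ferromagnet is integrable on the line \cite{Tak} and,
with a logarithmic interaction, on the lattice \cite{Ish,Skl,FT}. The lattice
model has a recursion operator $\cN$ that makes sense for matrices of any size
\cite{RS,MT}. Ragnisco and Zullo \cite{RZ} studied $N\times N$ spins whose
eigenvalues are the $N$th roots of unity. On the line they inverted the recursion
operator and obtained local hierarchies (see also \cite{YV}). On the lattice they
had local equations only for $N=2$. They conjectured that for every $N$ the local
equations span $\Ker(\cN^N-1)$, and that $\cN$ permutes cyclically a basis of
this space. Later work on the lattice has treated the $2\times2$ chain
\cite{Tsu,KMW}, its boost operator \cite{VMSM}, spins on Grassmannians \cite{KIP}
and spins of rank one \cite{DZ}. These papers construct flows and integrals for
spins with two distinct eigenvalues. We know of no paper that determines the
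kernel in the conjecture, or proves that a list of flows of the $N\times N$ chain
is exhaustive.

We do both, for diagonalizable spins with arbitrary eigenvalues and
multiplicities. Section~2 sets up a hierarchy of local flows. Its tools are
known: expansion at the points where the Lax matrix degenerates \cite{Skl,FT},
formal diagonalization \cite{HY}, and master symmetries \cite{ASY}. In Section~3
we find the kernel of every polynomial in $\cN$ (Theorem~\ref{t1}). This settles
the conjecture: it is true if ``local'' means nearest-neighbour, it is false if
longer ranges are admitted, and Corollary~\ref{c1} gives the exact statement for
each range. In Section~4 we make no assumption of a Lax pair, a Hamiltonian, or
invariance under rotations or translations, and we find all local symmetries and
conservation laws (Theorems~\ref{t2} and~\ref{t3}). The study of leading
coefficients and their traces used there comes from the symmetry approach to
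lattices \cite{Yam}.

\section{The classical Heisenberg chain on the lattice for
$\boldsymbol{N\times N}$ matrices}

We begin with the Lax pair and the recursion operator. Put $z=-1/\lambda$. Up to
a scalar factor, the matrix of the spectral problem
$\psi_{m+1}=(I+\lambda S_m)\psi_m$ is $L_m=z-S_m$, and compatibility with
$\psi_{m,t}=V_m\psi_m$ means
\begin{equation}\label{lax}
L_{m,t}=V_{m+1}L_m-L_mV_m .
\end{equation}
The spins lie in the conjugacy class $\cO$ of a diagonalizable complex matrix
with $r\ge2$ distinct eigenvalues $a_j$, of multiplicities $n_j$. With the
spectral projectors $P^j$ we write
\[
S=\sum_j a_jP^j,\qquad U^j=\im P^j,\qquad K^j=\Ker P^j,\qquad
G^j=\sum_{i\ne j}\frac{P^i}{a_j-a_i}.
\]
The tangent space $T$ at $S$ consists of the $\xi$ with $P^j\xi P^j=0$ for all
$j$. The projectors $\pi^j\xi=\xi P^j$ split it into the subspaces
$T^j={\rm Hom}(\C^N/K^j,K^j)$. It carries the symplectic form
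$\omega(\xi,[\alpha,S])=\Tr\xi\alpha$. A subscript $m$ refers to $S_m$, and a
prime on these objects refers to a second spin $S'$.

A pair $(S,S')$ is \emph{transversal} if $\C^N=U'^j\oplus K^j$ for all $j$. This
is a Zariski open condition, satisfied by $(S,S)$. Fix arbitrary small coordinate
balls $\Omega_m\subset\cO$ such that the pairs in $\Omega_m\times\Omega_{m+1}$
are transversal. A \emph{local function} is a sequence of holomorphic functions
$f_m(S_{m-k},\dots,S_{m+k})$, $S_l\in\Omega_l$, with $k$ independent of $m$. The
$f_m$ need not be shifts of one another, and poles can be avoided by the choice
of the balls. The least such $k$ is the \emph{range}. The largest $l$ such that
some $f_m$ depends on $S_{m+l}$ is the \emph{order}. A \emph{local field} is a
local matrix function $Y$ with $Y_m\in T_m$.

We denote by $\p_l$ the derivative with respect to $S_l$ and by $\p_Y$ the
derivative along $Y$, and we put $\br YZ=\p_YZ-\p_ZY$ and
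$\Delta f_m=f_{m+1}-f_m$. We call $f$ \emph{exact}, and write $f\equiv0$, if
$f=\Delta g$ with $g$ local. Two elementary facts will be used often.
\begin{itemize}
\item[(F1)] If $f$ is local and $\Delta f_m$ depends only on
$S_{m+p},\dots,S_{m+q}$, then $f_m$ depends only on $S_{m+p},\dots,S_{m+q-1}$.
Indeed, a dependence on any other $S_l$ would be inherited by all the $f_n$ on
one side of $m$, against locality.
\item[(F2)] If a constant matrix $C$ satisfies $P^jCP^i=0$ on an open subset of
$\cO$, for one pair $i,j$, then $C$ is scalar, and $C=0$ if $i=j$. Indeed, by
analytic continuation such matrices form a conjugation-invariant space, which
does not contain $sl_N$.
\end{itemize}

On an exact local field $\phi=\Delta W$ the recursion operator is
\begin{equation}\label{rec}
(\cN\phi)_m=W_{m+1}S_m-S_mW_m
=\tfrac12\{S_m,\phi_m\}-\tfrac12[S_m,W_{m+1}+W_m].
\end{equation}
The commutator has the opposite sign in \cite{RZ}. Transposition of all matrices
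exchanges the two versions, and ours is the one that matches \eqref{lax}. A change
of the summation constant in $W$ adds a \emph{rotation} $[C,S]$ to $\cN\phi$. By
(F1) and (F2) a nonzero rotation is not exact. So at most one value of $\cN\phi$
is exact, and we take that value when it exists. For a polynomial $q$, the space
$\Ker q(\cN)$ consists of the exact local fields on which
$\cN,\dots,\cN^{\deg q}$ are defined in this way and $q(\cN)$ vanishes.

\paragraph{The flows.}
Fix $j$, omit it where possible, and put $\eps=z-a_j$. Write $P=uv$, where the
columns of $u(S)$ are a holomorphic basis of $U$ and $vu=I$. The projector onto
$U_m$ along $K_{m-1}$ is
\[
\Pi^j_m=u_m(v_{m-1}u_m)^{-1}v_{m-1}.
\]
For spins of rank one it appears in \cite{DZ}. It satisfies
\[
(a_j-S_m)\Pi_m=0=\Pi_{m+1}(a_j-S_m),\qquad \Pi_mP_m=P_m\Pi_{m+1}=P_m .
\]
With $\hat G=G(I+\eps G)^{-1}$, the equations
\[
\Phi_m=u_m+\eps\hat G_m\Phi_{m+1}(v_m\Phi_{m+1})^{-1},\qquad
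\Psi_m=v_m+\eps(\Psi_{m-1}u_m)^{-1}\Psi_{m-1}\hat G_m
\]
determine power series in $\eps$, term by term. Since $L\hat G=\hat GL=I-P$,
\begin{equation}\label{phi}
L_m\Phi_m=\eps\,\Phi_{m+1}(v_m\Phi_{m+1})^{-1},\qquad
\Psi_mL_m=\eps\,(\Psi_{m-1}u_m)^{-1}\Psi_{m-1}.
\end{equation}
Hence the projector
\begin{equation}\label{proj}
\Pi^j_m(\eps)=\Phi_m(\Psi_{m-1}\Phi_m)^{-1}\Psi_{m-1}
=\sum_{k\ge1}\eps^{k-1}\Pi^{j,k}_m
\end{equation}
satisfies
\begin{equation}\label{inter}
\Pi^j_{m+1}(\eps)L_m=L_m\Pi^j_m(\eps).
\end{equation}
The coefficient $\Pi^{j,k}_m$ is a rational function of
$S_{m-k},\dots,S_{m+k-1}$, independent of the bases. The first two are
$\Pi^{j,1}_m=\Pi_m$ and
\[
\Pi^{j,2}_m=(I-\Pi_m)G_m\Pi_{m+1}\Pi_m+\Pi_m\Pi_{m-1}G_{m-1}(I-\Pi_m).
\]
We define
\begin{equation}\label{flows}
X^{j,k}=\Delta\Pi^{j,k},\qquad j=1,\dots,r,\quad k\ge1 .
\end{equation}
Multiplying \eqref{inter} on both sides by $P^i_m$ shows that $X^{j,k}_m\in T_m$.
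Equation \eqref{inter} also reads $\cN\Delta\Pi(\eps)=z\Delta\Pi(\eps)$, that is,
\begin{equation}\label{jordan}
\cN X^{j,k}=a_jX^{j,k}+X^{j,k-1},\qquad X^{j,0}=0 .
\end{equation}
Let $F^{j,k}=\eps^{-k}\Pi^j(\eps)$, and let $F^{j,k}_-$ be its polar part. By
\eqref{inter}, $(F^{j,k}_-)_{m+1}L_m-L_m(F^{j,k}_-)_m$ has no poles, so it equals
its value $X^{j,k}_m$ at $z=\infty$. Thus $S_t=X^{j,k}$ has the Lax pair
\eqref{lax} with $V=-F^{j,k}_-$.

\paragraph{Leading coefficients.}
For any pair $(S,S')$ consider the map
\[
B^j:T^j\to T'^j,\qquad B^j\xi=(a_j-S')\,\xi P'^j=B_K\,\xi B_U .
\]
Here $B_K:K^j\to K'^j$ is the restriction of $a_j-S'$, and
$B_U:U'^j\to\C^N/K^j$ is the projection. The map $B^j$ is polynomial in $S,S'$,
and it is invertible when $U'^j\cap K^j=0$. Put $B^j_m=B^j(S_m,S_{m+1})$ and
$A^j_m=(B^j_m)^{-1}\pi^j$. We regard $A^j_m$ also as an isomorphism
$T^j_{m+1}\to T^j_m$. Then
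\begin{equation}\label{lead}
\p_{m+k}X^{j,k}_m=A^{j,k}_m:=A^j_mA^j_{m+1}\cdots A^j_{m+k-1}.
\end{equation}
To see this, note that the left side is $R^k_m=\p_{m+k}\Pi^{j,k}_{m+1}$, which
takes values in $T^j_m$ by \eqref{proj}. Differentiating
$(a_j-S_{m+1})\Pi_{m+1}=0$ gives $B^j_mR^1_m=\pi^j$. For $k\ge2$, take the
coefficient of $\eps^{k-1}$ in \eqref{inter} at the site $m+1$, multiply it on
the right by $P_{m+1}$ and apply $\p_{m+k}$. This gives
$B^j_mR^k_m=R^{k-1}_{m+1}$, and \eqref{lead} follows.

In particular the $X^{j,k}$ are linearly independent, also modulo rotations. The
order and the range of a linear combination of them both equal the largest $k$
that occurs in it.

\paragraph{Commutators.}
Suppose that a flow satisfies \eqref{lax}, with $V$ rational in $z$ and with pole
orders bounded in $m$. We allow it to move the eigenvalues, in the same way at
all sites. Then, at fixed $z$,
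\begin{equation}\label{evol}
\Pi^i(\eps)_t=[V,\Pi^i(\eps)],\qquad \eps=z-a_i .
\end{equation}
Indeed, the difference $Z$ of the two sides satisfies $Z_{m+1}L_m=L_mZ_m$ and
$Z=\Pi^i(\eps)Z+Z\Pi^i(\eps)$. By the first relation the lowest coefficient of
$Z_m$ preserves $U^i_m$ and $K^i_{m-1}$, so it commutes with $\Pi^i_m$. By the
second it then vanishes.

It follows that $\p_{X^{j,k}}\Pi^{i,l}=-\res_{a_i}[F^{j,k}_-,F^{i,l}]$. This
expression is symmetric in $(j,k)$ and $(i,l)$. For $i\neq j$ the reason is the
residue theorem for $[F^{j,k}_-,F^{i,l}_-]$, and for $i=j$ it is
$[F^{j,k},F^{j,l}]=0$. Hence all the $X^{j,k}$ commute.

The flow $S_t=\Delta(m\Pi^j)$ moves $a_j$ with unit speed and fixes the other
eigenvalues. It satisfies \eqref{lax} with $V_m=-m\Pi^j_m/(z-a_j)$. So by
\eqref{evol} the derivative of $\Pi^{i,k}_m$ along it is
$m\,\p_{X^{j,1}}\Pi^{i,k}_m+\delta_{ij}k\Pi^{j,k+1}_m$. With the symmetry just
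proved, this gives
\[
\br{\Delta(m\Pi^j)}{X^{i,k}}=\delta_{ij}\,kX^{j,k+1}.
\]
The flow $S_t=P^j$ moves $a_j$ at the same speed and fixes all eigenspaces, hence
all $X^{i,1}$. Therefore the fields
\begin{equation}\label{master}
M_b=\sum_jb_j\big(\Delta(m\Pi^j)-P^j\big),\qquad b\in\C^r,
\end{equation}
are tangent to $\cO$, and for $X=\sum_jc_jX^{j,1}$ we have
\begin{equation}\label{mastercom}
\br{M_b}{X}=\sum_jb_jc_jX^{j,2}+\p_X\sum_jb_jP^j .
\end{equation}
The last term is obtained from $X$ by multiplying each block $P^iXP^j$ by
$(b_i-b_j)/(a_i-a_j)$.

\paragraph{Hamiltonians.}
The Hamiltonian field $Y$ of a density $f$ is defined by
$\sum_m\delta f_m=\sum_m\omega(\delta S_m,Y_m)$ for finitely supported $\delta S$.
Put
\[
h^j_m(\eps)=\log\det(v_m\Phi_{m+1})=\sum_{k\ge1}\eps^{k-1}h^{j,k}_m,
\qquad h^j_m=h^{j,1}_m=\log\det(v_mu_{m+1}),
\]
and $\tilde\Psi_m=(\Psi_{m-1}\Phi_m)^{-1}\Psi_{m-1}$. Vary the first equation
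\eqref{phi}, multiply it on the left by $\tilde\Psi_mL_m^{-1}$ and take the
trace. The result is
\[
\delta h^j_m(\eps)=\Tr\big(\Pi_m(\eps)L_m^{-1}\delta S_m\big)
+\Delta\Tr(\tilde\Psi_m\delta\Phi_m).
\]
Since $[\Pi(\eps)L^{-1},S]=\Delta\Pi(\eps)$, the Hamiltonian field of $h^{j,k}$
is $X^{j,k}$. For $k=1$, the formulas $(I-P)\delta u=G\,\delta S\,u$ and
$\delta v(I-P)=v\,\delta S\,G$ give more precisely
\begin{equation}\label{dh}
\delta h^j_m=\omega(\delta S_m,\Pi_{m+1}-P_m)
+\omega(\delta S_{m+1},P_{m+1}-\Pi_{m+1})+\Delta\Tr(v_m\delta u_m).
\end{equation}

\section{The kernel of the recursion operator and the conjecture}

The converse statements rest on the following analogue of Schur's lemma. Fix
nonzero numbers $c_j$. Then $A_m=\sum_jc_jA^j_m$ is an isomorphism
$T_{m+1}\to T_m$.

\begin{lemma}\label{schur}
If $F_m\in{\rm End}\,T_m$ is local and $F_mA_m=A_mF_{m+1}$, then
$F_m=\sum_je_j\pi^j$ with constants $e_j$ independent of $m$.
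\end{lemma}

\begin{proof}
We have $F_m=A_mF_{m+1}A_m^{-1}$, so $F_m$ depends only on $S_m$, by the argument
of (F1). For fixed $S_{m+1}=S'$ the same formula extends $F_m$ to a rational
function of $S\in\cO$, regular wherever $(S,S')$ is transversal. Every $S$ is
transversal to some $S'\in\Omega_{m+1}$, so $F_m$ is regular on all of $\cO$.
Write $F=F_m(S)$ and $F'=F_{m+1}(S')$, with blocks $F^{ij}:T^j\to T^i$. The
identity
\begin{equation}\label{blocks}
c_jB^iF^{ij}=c_iF'^{ij}B^j
\end{equation}
then holds on all of $\cO\times\cO$. We evaluate it at non-transversal pairs.

Given $S$, a line $\ell\subset K^j$ and a hyperplane $H\subset U^j$, choose $S'$
with $U'^j=H\oplus\ell$ and the other eigenspaces generic. Then $B^i$ is
invertible for $i\ne j$, while
\[
\Ker B^j=\{\xi\in T^j:\ \xi H\subset\ell\}.
\]
These kernels span $T^j$, so $F^{ij}=0$ for $i\neq j$.

The block $F^{jj}$ preserves each of these kernels. If $n_j\ge2$ and
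$N-n_j\ge2$, we intersect them over all $H$, or over all $\ell$, and find that
$F^{jj}$ preserves $\{\xi:\im\xi\subset\ell\}$ and $\{\xi:\xi H=0\}$. If $n_j=1$,
the scalar $B_U$ can be cancelled from \eqref{blocks} before $S'$ is specialized.
Then $F^{jj}$ preserves $\{\xi:B_K\xi=0\}=\{\xi:\im\xi\subset\ell\}$. If
$N-n_j=1$, we cancel $B_K$, and $F^{jj}$ preserves $\{\xi:\xi H=0\}$. In each
case every element of $T^j$ of rank one is an eigenvector of $F^{jj}$, which is
therefore scalar. By \eqref{blocks} this scalar is the same for $F_m(S)$ and
$F_{m+1}(S')$, so it is a constant.
\end{proof}

We say that a local field \emph{has a Lax pair} if its flow satisfies
\eqref{lax} with $V$ a finite sum of local matrices multiplied by rational
functions of $z$.

\begin{theorem}\label{t1}
{\rm(a)} For every polynomial $q\ne0$, a basis of $\Ker q(\cN)$ is formed by the
$X^{j,k}$ with $k$ at most the multiplicity of $a_j$ as a root of $q$.

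{\rm(b)} A local field has a Lax pair if and only if it is a linear combination
of the $X^{j,k}$ and a rotation.
\end{theorem}

\begin{proof}
(a) A field $\phi$ lies in $\Ker(\cN-a)$ when $\phi=\Delta W$ with $W$ local and
\begin{equation}\label{eig}
W_{m+1}(a-S_m)=(a-S_m)W_m .
\end{equation}
If $a$ is not an eigenvalue, the argument of (F1) shows that $W_m$ does not depend
on the spins. Then $\phi_m$ is a constant matrix tangent to $\cO$ on $\Omega_m$,
and it vanishes by (F2).

Let $a=a_j$. By \eqref{eig}, $W_m$ preserves $U_m$ and $K_{m-1}$. Together with
$P_m\phi_mP_m=0$ this gives $W_mP_m=P_mW_{m+1}$. So the endomorphisms
$\xi\mapsto W_{m+1}\xi$ and $\xi\mapsto\xi W_{m+1}$ of $T^j_m$ are well defined,
and
\[
B^j_m(W_{m+1}\xi)=W_{m+2}\,B^j_m\xi,\qquad
B^j_m(\xi W_{m+1})=(B^j_m\xi)\,W_{m+2}.
\]
Extend them by zero on the other $T^i_m$. By Lemma~\ref{schur} both are constant
scalars on $T^j_m$. Hence $W=wI+w'\Pi^j$ with constants $w,w'$, and
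$\phi=w'X^{j,1}$.

If $q=(z-a)q_1$, then $\cN-a$ maps $\Ker q(\cN)$ into $\Ker q_1(\cN)$. By
induction, $\dim\Ker q(\cN)$ is at most the number of roots of $q$ among the
$a_j$, counted with multiplicity. By \eqref{jordan} the fields listed in (a)
attain this bound.

(b) We have found Lax pairs for the $X^{j,k}$, and $V=C$ serves for $[C,S]$.
Conversely, let $S_t=\phi$ satisfy \eqref{lax} with
\[
V=\sum_{l=0}^dC_lz^l+\sum_a\sum_{l\ge1}W_{a,l}(z-a)^{-l}.
\]
Multiplying \eqref{lax} on both sides by $P^j_m$ shows that the $\Delta W_{a,l}$
are tangent to $\cO$. The polar parts of \eqref{lax} give
$(\cN-a)\Delta W_{a,l}=\Delta W_{a,l+1}$. So by (a) each $\Delta W_{a,1}$ is a
combination of the $X^{j,k}$. The power $z^{d+1}$ shows that $C_d$ is constant.
If $d\geq1$, the power $z^d$ gives $[C_d,S]=\Delta C_{d-1}$, so $C_d$ is scalar
and can be dropped. We may therefore take $d=0$, and the constant term gives
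$\phi=[C_0,S]-\sum_a\Delta W_{a,1}$.
\end{proof}

The polynomial $z^N-1$ has simple roots. So Theorem~\ref{t1}, with \eqref{lead}
and \eqref{jordan}, answers the question of \cite{RZ}.

\begin{corollary}\label{c1}
Let $S^N=I$ on $\cO$. Modulo rotations, the local fields of range at most $k$
that have a Lax pair form exactly the space $\Ker(\cN^N-1)^k$, of dimension $rk$.
If all the $N$th roots of unity are eigenvalues, then $\Ker(\cN^N-1)$ has the
basis $\phi^{(0)},\dots,\phi^{(N-1)}$, where
\begin{equation}\label{cyc}
\phi^{(s)}_m=\Delta\sum_{j=1}^N a_j^s\,
\frac{P^j_mP^j_{m-1}}{\Tr P^j_mP^j_{m-1}},\qquad
P^j=\frac1N\sum_{l=0}^{N-1}a_j^{-l}S^l,
\end{equation}
and $\cN\phi^{(s)}=\phi^{(s+1)}$, $\phi^{(s+N)}=\phi^{(s)}$. A field
$\sum_jc_jX^{j,1}$ generates this kernel under $\cN$ if and only if every $c_j$
is nonzero.
\end{corollary}

Thus the cyclic basis exists and spans the nearest-neighbour flows. The
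unrestricted form of the conjecture fails, since the local flow $X^{j,2}$ has
$(\cN^N-1)X^{j,2}=Na_j^{-1}X^{j,1}\ne0$.

\begin{example}
$N=2$. With $\beta_m=1/\Tr(I+S_mS_{m+1})$, formula \eqref{cyc} gives
\[
\phi^{(0)}_m=-[S_m,\beta_mS_{m+1}+\beta_{m-1}S_{m-1}],\qquad
\phi^{(1)}_m=2\beta_m(S_m+S_{m+1})-2\beta_{m-1}(S_{m-1}+S_m).
\]
These are the Heisenberg and translational flows of \cite{FT,RS}.
\end{example}

\begin{example}
The continuum limit. Let $S_m=S(m\delta)$, with $\delta\to0$ and $x=m\delta$.
Then $\Pi^j_{m+1}=P^j+\delta\,G^jS_xP^j+O(\delta^2)$, whence
\[
\phi^{(s)}=\delta\,(S^s)_x+O(\delta^2)\quad(1\le s<N),\qquad
\phi^{(0)}=\delta^2\Big(\sum_jG^jS_xP^j\Big)_x+O(\delta^3).
\]
The first $N-1$ limits are the starting symmetries of the continuous hierarchies
of \cite{RZ}. For $N=3$ the last one is $-\frac13[S^2,S_x]_x$, a multiple of the
second order flow found there.
\end{example}

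\begin{remark}
In the setting of \eqref{cyc} the kernel does not grow if locality is replaced by
a boundary condition. (Some condition is needed, since \eqref{eig} is a linear
recurrence for $W$ whenever $a$ is not an eigenvalue.) Let $S_m$ equal a diagonal
matrix $S_\infty$ outside $1\le m\le n$, with $S_1,\dots,S_n$ generic. Let
$\varphi^{(s)}$, $s\in\mathbb Z/N$, be any finitely supported tangent sequences
such that $\varphi^{(s+1)}$ is a value of $\cN\varphi^{(s)}$. Then they are
combinations of the $X^{j,1}$.

Indeed, $\sum_sa_j^{-s}\varphi^{(s)}=\Delta W$, where $W$ solves \eqref{eig} with
$a=a_j$. For $\pm m$ large, $W_m$ is a constant diagonal matrix $W_\pm$. The
product of the $a_j-S_m$ over a long interval intertwines $W_-$ and $W_+$. Its
entries outside row and column $j$ are generically nonzero, as one sees by taking
$S_2=\dots=S_n=S_\infty$. Hence $W_-=wI+w'P^j_\infty$, and
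$\tilde W=W-wI-w'\Pi^j$ vanishes for $m\ll0$. If $\tilde W_m=0$, then
$\tilde W_{m+1}$ kills $K_m$ and preserves the line $U_{m+1}$, so it is a multiple
of $\Pi_{m+1}$. By tangency it is zero. Thus $\Delta W=w'X^{j,1}$.
\end{remark}

\section{Local symmetries and conservation laws: the complete list}

We now consider, on any of our classes $\cO$, the nearest-neighbour chain
\begin{equation}\label{chain}
S_{m,t}=X_m=\sum_jc_j(\Pi^j_{m+1}-\Pi^j_m),\qquad c_1c_2\cdots c_r\ne0 .
\end{equation}
All the flows \eqref{cyc} are of this form, and $\p_{m+1}X_m=A_m$. From now on
local functions may also depend holomorphically on $t$, in a disc. Put
\[
D=\p_t+\p_X,\qquad \cE(Y)=DY-\p_YX=\p_tY-\br YX .
\]
A local field $Y$ is a \emph{symmetry} if $\cE(Y)=0$. The $X^{j,k}$ and the
rotations are symmetries. By \eqref{mastercom}, so are the two \emph{boosts}
\begin{gather*}
\cM_0=\Delta\Big(m\sum_j\Pi^j\Big)-I+t\sum_jc_jX^{j,2},\\
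\cM_1=\Delta\Big(m\sum_ja_j\Pi^j\Big)-S+t\sum_jc_j\big(a_jX^{j,2}+X^{j,1}\big).
\end{gather*}
To show that there are no others, we first lower the order of a symmetry and then
study the fields of order at most zero.

We need two formulas. On each $\Omega_m$ choose a frame adapted to
$T=\bigoplus T^j$. We have $\det B^j=(\det B_K)^{n_j}(\det B_U)^{N-n_j}$. Up to
nonzero one-site factors, both $\det B_K$ and $\det B_U$ equal the determinant
formed by a basis of $K^j$ and a basis of $U'^j$, and hence equal $\det(vu')$.
So
\begin{equation}\label{chi}
\chi^j_m:=\log\det A^j_m=-Nh^j_m+\mbox{one-site terms}.
\end{equation}
By \eqref{dh}, the mixed Hessian of $h^j_m$ is the bilinear form
\begin{equation}\label{hess}
g^j_m(\xi,\eta):=(\p_m\p_{m+1}h^j_m)(\xi,\eta)=\omega(\xi,A^j_m\eta).
\end{equation}
In particular each $g^j_m$ is nonzero, and $\sum_jg^j_m$ is nondegenerate.

Let $\mathfrak h$ be the space of finite combinations of the $X^{j,k}$ with
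coefficients depending on $t$. Note that $\cE(\mathfrak h)\subset\mathfrak h$.

\begin{lemma}\label{descent}
Let $Y$ be a local field of order at most $k$, where $k\ge1$, and let
$\cE(Y)\in\mathfrak h$. Then
\[
\p_{m+k}Y_m=\sum_j\big(e_j(t)+m\,b_j(t)\big)A^{j,k}_m
\]
for some functions $e_j,b_j$. If $k\ge2$, then all $b_j$ vanish.
\end{lemma}

\begin{proof}
The field $Z=\cE(Y)$ has order at most $k+1$, so
$Z=\sum_jw_j(t)X^{j,k+1}+\cdots$, where the dots stand for lower flows. Applying
$\p_{m+k+1}$ to $Z_m=\cE(Y)_m$ gives
\[
\sum_jw_jA^{j,k+1}_m=(\p_{m+k}Y_m)A_{m+k}-A_m\,\p_{m+k+1}Y_{m+1}.
\]
One solution for $\p_{m+k}Y_m$ is $m\sum_jb_jA^{j,k}_m$ with $b_j=-w_j/c_j$. A
solution of the homogeneous equation has the form $F_mA_m\cdots A_{m+k-1}$ with
$F$ as in Lemma~\ref{schur}. This proves the first assertion.

Let $k\ge2$. Applying $\p_{m+k}$ instead gives
\begin{gather}
\p_{m+k}Z_m=D(\p_{m+k}Y_m)+(\p_{m+k}Y_m)Q_{m+k}-Q_m\,\p_{m+k}Y_m\nonumber\\
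\qquad\qquad{}+(\p_{m+k-1}Y_m)A_{m+k-1}-A_m\,\p_{m+k}Y_{m+1}.\label{sub}
\end{gather}
In coordinates $Q_m=\p_mX_m$. In the adapted frames \eqref{sub} keeps its form,
with $Q_m$ conjugated and increased by the logarithmic $D$-derivative of the
change of frame. In both cases $Q_m$, like $X_m$, is the sum of a function of
$(S_{m-1},S_m)$ and a function of $(S_m,S_{m+1})$.

Fix $j$, and denote the $(j,j)$ block by a superscript $jj$. Put
\[
y_m=e_j+mb_j,\qquad \tau_m=\Tr Q_m^{jj},\qquad
\sigma^l_m(Y)=\Tr\big[(\p_{m+l}Y_m)^{jj}(A^{j,l}_m)^{-1}\big].
\]
Multiply the $(j,j)$ block of \eqref{sub} by $(A^{j,k}_m)^{-1}$ and take the
trace:
\begin{equation}\label{trace}
\sigma^k_m(Z)=(\dim T^j)\,\p_ty_m
+y_m\Big(\sum_{l=0}^{k-1}D\chi^j_{m+l}+\tau_{m+k}-\tau_m\Big)
-c_j\Delta\sigma^{k-1}_m(Y).
\end{equation}
For $Y=X^{j,2}$, where $Z=0$ and $y_m=1$, this shows that $2D\chi^j\equiv0$. So
$D\chi^j=\Delta J$ with $J$ local. With $\rho=J+\tau$, the bracket in
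\eqref{trace} equals $\rho_{m+k}-\rho_m$.

Next apply \eqref{trace} to $Y=X^{i,k+1}$, with $k+1$ in place of $k$. It gives
\[
c_j\sigma^k_m(X^{i,k+1})=\delta_{ij}(\rho_m+\dots+\rho_{m+k})+{\rm const}.
\]
The lower flows in $Z$ contribute to $\sigma^k(Z)$ only terms independent of the
spins, and all such terms are exact. So for the given $Y$ the left side of
\eqref{trace} is $\equiv-(k+1)b_j\rho$. The right side is
$\equiv(y_{m-k}-y_m)\rho_m=-kb_j\rho_m$. Therefore $b_j\rho\equiv0$.

It remains to check that $\rho$ is not exact. By (F1), $J_m$ and $\rho_m$ depend
only on $S_{m-1},S_m,S_{m+1}$. If $\rho$ were exact, (F1) would give
$\p_{m-1}\p_{m+1}\rho_m=0$. But $\p_{m-1}\p_{m+1}\tau_m=0$, and $J_{m-1}$ does not
depend on $S_{m+1}$. Hence, by \eqref{chi} and \eqref{hess},
\[
\p_{m-1}\p_{m+1}\rho_m=\p_{m-1}\p_{m+1}D\chi^j_{m-1}
=-Ng^j_{m-1}(\,\cdot\,,A_m\,\cdot\,)\ne0 .\qedhere
\]
\end{proof}

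\begin{lemma}\label{zero}
Let $Y$ be a local field of order at most $0$ such that
$\p_{m+1}\cE(Y)_m=\Theta_mA_m$, where $\Theta_m$ multiplies each block
$P^i\xi P^j$ of $\xi\in T_m$ by a number $\theta^{ij}_m(t)$. Then
$Y_m=[C(t),S_m]$ and $\Theta_m=0$.
\end{lemma}

\begin{proof}
Fix $t$. In coordinates the hypothesis reads
\begin{equation}\label{lie}
\Theta_mA_m=(\p_mY_m)A_m-A_m\,\p_{m+1}Y_{m+1}-\p_YA_m .
\end{equation}
Suppose that some $Y_m$ depends on $S_{m-q}$, with $q\geq1$ maximal. Multiply
\eqref{lie} by $A_m^{-1}$, take the trace and apply $\p_{m-q}\p_{m+1}$. Since
$Y_m$ does not depend on $S_{m+1}$, and $Y_{m+1}$ does not depend on $S_{m-q}$,
only the term $\p_Y\log\det A_m$ contributes. By \eqref{chi} we get
$\sum_jg^j_m\big((\p_{m-q}Y_m)\,\cdot\,,\,\cdot\,\big)=0$. Nondegeneracy gives
$\p_{m-q}Y_m=0$, a contradiction.

So $Y_m=Y_m(S_m)$, and \eqref{lie} says that the Lie derivative
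$\mathcal L_YA_m$ equals $-\Theta_mA_m$. In the adapted frames, multiply its
$(j,j)$ block by $(A^j_m)^{-1}$ and take the trace. With \eqref{chi} this gives
\begin{equation}\label{onesite}
\p_Yh^j_m=\mu(S_m)+\nu(S_{m+1})
\end{equation}
for some functions $\mu,\nu$.

We have $\det(v_mu_{m+1})=\langle\kappa(S_m),\upsilon(S_{m+1})\rangle$, where
$\kappa$ is the exterior product of the rows of $v$ and $\upsilon$ is that of the
columns of $u$. These are the Pl\"ucker vectors of $K^j$ and $U^j$. Equation
\eqref{onesite} becomes
\[
\langle\p_Y\kappa-\mu\kappa,\upsilon\rangle
+\langle\kappa,\p_Y\upsilon-\nu\upsilon\rangle=0 .
\]
The values of $\upsilon$ on $\Omega_{m+1}$ span $\bigwedge^{n_j}\C^N$, and those
of $\kappa$ on $\Omega_m$ span its dual. Hence there is a constant linear map
$\Gamma$ with $\p_Y\upsilon-\nu\upsilon=\Gamma\upsilon$ and
$\p_Y\kappa-\mu\kappa=-\Gamma^*\kappa$.

The projective vector field defined by $\Gamma$ is tangent to the Grassmannian
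along an open subset, hence everywhere. By Chow's theorem \cite{Chow}, the
connected automorphism group of the Grassmannian is $PGL_N$. So this vector field
is induced by a traceless matrix $C^j_m$. The difference between $\Gamma$ and the
action of $C^j_m$ has all decomposable vectors as eigenvectors, so it is scalar.
Thus $Y$ moves both $K^j_m$ and $U^j_{m+1}$ as the matrix $C^j_m$ does.

For $i\ne j$ the inclusion $U^i_m\subset K^j_m$ must be preserved, which means
$P^j_m(C^i_{m-1}-C^j_m)P^i_m=0$. By (F2),
\begin{equation}\label{Cs}
C^i_{m-1}=C^j_m\qquad(i\ne j).
\end{equation}
If $r\ge3$, this forces all the $C^j_m$ to coincide.

If $r=2$, one more step is needed. By \eqref{onesite}, $Y$ preserves
$\sum_jc_jg^j_m=\omega(\,\cdot\,,A_m\,\cdot\,)$. Hence
$\mathcal L_{Y_m}\omega=\omega(\,\cdot\,,\Theta_m\,\cdot\,)$, which is a
conjugation-invariant tensor on $\cO$. For $C\in sl_N$ let $Y^C$ be the field on
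$\cO$ that moves $U^1$ as $C$ does and fixes $U^2$. Up to a rotation, $Y_m=Y^C$
with $C=C^1_{m-1}-C^2_{m-1}$. The linear map $C\mapsto\mathcal L_{Y^C}\omega$ is
equivariant. It is also nonzero: for $C=P^1(S)-\frac{n_1}NI$ the field $Y^C$
vanishes at $S$, with linear part $-\pi^1$, so $\mathcal L_{Y^C}\omega=-\omega$ at
$S$. As $sl_N$ is irreducible, the map is injective, and no nonzero $C$ has an
invariant image. Thus $C^1_{m-1}=C^2_{m-1}$, and by \eqref{Cs} all the $C^j_m$
again coincide.

A spin in $\cO$ is determined by its eigenspaces, so $Y$ is a rotation. Rotations
preserve $A_m$, so $\Theta_m=0$.
\end{proof}

\begin{theorem}\label{t2}
Every local symmetry of the chain \eqref{chain}, of any range and with any
explicit dependence on $m$ and $t$, is a unique finite linear combination
\[
Y=\sum_{j,k}e_{j,k}X^{j,k}+[C,S]+\alpha\cM_0+\beta\cM_1 ,
\]
with constants $e_{j,k},\alpha,\beta\in\C$ and $C\in sl_N$.
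\end{theorem}

\begin{proof}
By Lemma~\ref{descent} and \eqref{lead}, we can subtract elements of
$\mathfrak h$ from $Y$ until its order is at most $1$. The condition
$\cE(Y)\in\mathfrak h$ is kept at each step. Since
$\p_{m+1}(M_b)_m=(m+1)\sum_jb_jA^j_m$, the case $k=1$ of the lemma then gives
\[
Y\in M_{b(t)}+Y^0+\mathfrak h,
\]
with $Y^0$ of order at most $0$. The field $\cE(Y^0)$ has order at most $1$. So
\eqref{mastercom} gives, with $\dot b=db/dt$ and some functions $w_j(t)$,
\[
\cE(Y^0)=\sum_jw_jX^{j,1}-M_{\dot b}+\p_X\sum_jb_jP^j .
\]
Lemma~\ref{zero} applies to $Y^0$, with
\[
\theta^{ij}_m=\frac{w_j-(m+1)\dot b_j}{c_j}+\frac{b_i-b_j}{a_i-a_j},
\qquad i\ne j .
\]
Thus $Y^0=[C(t),S]$, and all the $\theta^{ij}_m$ vanish. Their dependence on $m$
gives $\dot b=0$. The quotient $(b_i-b_j)/(a_i-a_j)$ is then independent of $i$,
and it is symmetric in $i,j$, so it is a constant $\beta$. Hence
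$b_j=\alpha+\beta a_j$, and
\[
Y-\alpha\cM_0-\beta\cM_1=[C(t),S]+\sum e_{j,k}(t)X^{j,k}
\]
with $C(t)$ traceless. This field is a symmetry, so
$[\dot C,S]+\sum\dot e_{j,k}X^{j,k}=0$. By linear independence the coefficients
are constant. They are unique, because $\p_tY$ determines $\alpha$ and $\beta$.
\end{proof}

In particular, for fields independent of $t$, commuting with the single flow
\eqref{chain} is equivalent to having a Lax pair. So Corollary~\ref{c1} holds with
either meaning of ``local flow of the chain''.

A \emph{conserved density} is a local scalar function $f$ with $Df\equiv0$. We
normalize the bases $u^j(S)$ so that the square matrix
$\mathbf u=(u^1,\dots,u^r)$ has determinant $1$.

\begin{theorem}\label{t3}
Modulo exact functions, a basis of the conserved densities of \eqref{chain} is
formed by the $h^{j,k}_m$, by the $\Tr CS_m$ with $C$ running over a basis of
$sl_N$, and by the single density
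\begin{equation}\label{boost}
(m+1)\sum_jh^{j,1}_m+t\sum_jc_jh^{j,2}_m .
\end{equation}
\end{theorem}

\begin{proof}
The Hamiltonian field $Y_f$ of a local function $f$ is local, and it vanishes if
$f$ is exact. For the converse, use coordinates $x_m$ centred in the balls
$\Omega_m$. Then
\[
f_m(x)-f_m(0)=\int_0^1\sum_l(\p_{m+l}f_m)(sx)\,x_{m+l}\,ds
\equiv\int_0^1\sum_l(\p_mf_{m-l})(sx)\,x_m\,ds,
\]
and the last integrand vanishes when $Y_f=0$. Since $X$ is Hamiltonian,
$Y_{Df}=\cE(Y_f)$. So conserved densities, modulo exact ones, correspond one to
one to Hamiltonian symmetries.

The fields $X^{j,k}$ and $[C,S]$ have the densities $h^{j,k}$ and $\Tr CS$. By
Theorem~\ref{t2} it remains to decide when $M_b$ is Hamiltonian, for
$b_j=\alpha+\beta a_j$. Summing \eqref{dh} with the weights $(m+1)b_j$ gives
\[
\sum_m\omega\big(\delta S_m,(M_b)_m\big)
=\delta\sum_{m,j}(m+1)b_jh^j_m
+\beta\sum_m\Tr\big(S_m\,\delta\mathbf u_m\,\mathbf u_m^{-1}\big),
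\]
because $\sum_j\Tr v^j\delta u^j=\delta\log\det\mathbf u=0$. The differential of
the one-form $\Tr(S\,d\mathbf u\,\mathbf u^{-1})$ is $\omega$, up to sign. So
$M_b$ is Hamiltonian exactly when $\beta=0$, and $\cM_0$ has the density
\eqref{boost}.
\end{proof}

\begin{remark}
For $N=2$ the first term of \eqref{boost} corresponds to the boost operator of
the Ishimori chain, discussed in \cite{VMSM}. Theorem~\ref{t3} shows that a boost
charge exists for every diagonalizable spectrum and is unique. The condition
$c_1\cdots c_r\neq0$ in this section is the one that makes $X$ a cyclic vector in
Corollary~\ref{c1}. We make no claim about the symmetries of chains with some
$c_j=0$, or about spins that are not diagonalizable.
\end{remark}

\end{document}
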